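\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the classification of ground states\\
for $(p,q)$-Laplace equations with two parameters%
\footnote{AMS Subject Classifications: 35J62, 35J20, 35P30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobkov and Tanaka determined for which $(\alpha,\beta)\in\R^2$ the Dirichlet problem for
$-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$, $p>q>1$, has a ground state, and
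found a region in which it has two positive solutions. We give a short proof of these results.
The solutions are obtained by the direct method on two weakly closed sets. At the endpoint of the
threshold curve, where the answer depends on the sign of $p-2q$, Picone's identity replaces the
improved Poincar\'e inequality. The linear independence of eigenfunctions of the $p$- and
$q$-Laplacians is derived from a single test function.

\smallskip
\noindent{\bf Keywords}: $(p,q)$-Laplacian, global minimizer, ground state, Nehari manifold,
constrained minimization, Picone identity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $1<q<p<\infty$, $\alpha,\beta\in\R$, and let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain
of class $C^2$. We are concerned with the problem
\begin{equation}\label{eq:D}\tag{$GEV;\alpha,\beta$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u &&\text{in }\Omega,\\
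u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Delta_r u=\operatorname{div}(|\nabla u|^{r-2}\nabla u)$. Its solutions are understood as
critical points in $\W=\W(\Omega)$ of
\[
E=\frac1p H+\frac1q G,\qquad
H(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad
G(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q .
\]
Here $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and we write $H_\alpha$ when $\alpha$ varies. Both
$H$ and $G$ are $C^1$, weakly lower semicontinuous on $\W$, and unchanged when $u$ is replaced by
$|u|$.

Denote by $\lambda_1(r)$ the minimum of $\|\nabla u\|_r^r/\|u\|_r^r$ over
$W_0^{1,r}\setminus\{0\}$, and by $\varphi_r\ge0$ a minimizer with $\|\varphi_r\|_r=1$. We use the
following classical facts, see \cite{Anane,L1,L2,PS,Tolksdorf}.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} Every minimizer of $\lambda_1(r)$, and every nonnegative Dirichlet eigenfunction of
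$-\Delta_r$, is a multiple of $\varphi_r$.
\item\label{F2} Dirichlet eigenfunctions belong to $C^1(\overline\Omega)$. Moreover, $\varphi_r>0$
in $\Omega$ and $\nabla\varphi_r\ne0$ on $\partial\Omega$.
\item\label{F3} A nonzero nonnegative solution of \eqref{eq:D} is positive in $\Omega$.
\end{enumerate}

Continuing their work \cite{BT15}, Bobkov and Tanaka \cite{BT} described the least energy on the
Nehari manifold of \eqref{eq:D} throughout the $(\alpha,\beta)$-plane. They constructed a curve
above which this energy is $-\infty$, and a region adjacent to the curve with two positive
solutions. Their proofs combine a mountain pass solution from \cite{BT15}, several minimizations on
the Nehari manifold, and compactness lemmas for solutions with varying parameters. At the endpoint
of the curve they apply the improved Poincar\'e inequality of Fleckinger-Pell\'e and Tak\'a\v{c}
\cite{FT}, the associated weighted embeddings, and an integrability theorem of Damascelli and
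Sciunzi \cite{DS}. The inequality of \cite{FT} requires $\partial\Omega$ to be connected, a
restriction later removed by means of \cite{BK}; see \cite[Theorem~GM and the discussion after it]{BT20}
and \cite{BT23}. Abstract Nehari methods covering the region below the curve were developed by
Figueiredo, Ramos Quoirin and Silva \cite{FRS}. Ramos Quoirin and Silva \cite{RS} also reach the
curve, by approximation in the parameter, under a nondegeneracy assumption which fails at the
endpoint. A related resonant problem is studied in \cite{B26}.

The purpose of this article is to give a simpler proof of the theorems of \cite{BT}. It has three
ingredients.

First, we minimize $G$ on the weakly closed sets $\{H\le1\}$ and $\{H\le-1\}$. One compactness
argument then produces both solutions, and on the curve a one-step perturbation takes the place of
the approximation in parameters. Neither a minimax theorem nor a Palais--Smale or $(S_+)$ argument
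is needed. Minimizing one homogeneous part while the other is fixed is an old device. It goes back
at least to \cite{Ouyang}, and its equivalence to the Nehari method is shown in \cite{RS}, where
the $p$-homogeneous part is minimized under equality constraints.

Second, at the endpoint we write $u=w\varphi_p$ and bound $G(u)$ directly by the remainder in
Picone's identity \cite{AH}. This avoids the improved Poincar\'e inequality and the weighted Sobolev
spaces, and it is insensitive to the dimension and to the topology of $\partial\Omega$. The Picone
remainder was combined with a weighted Poincar\'e inequality by Yessirkegenov and Zhangirbayev
\cite{YZ} in their work on the stability of $\lambda_1(p)$. The two auxiliary estimates that we need
are known, and we include their short proofs.

Third, the linear independence of eigenfunctions, obtained in \cite{BT} from the blow-up analysis
of \cite{GM}, follows by testing both eigenvalue equations with $(u-t)_+$.

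Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} treats the two
constrained problems. Global minimizers and ground states are discussed in Sections~\ref{sec:global}
and~\ref{sec:ground}, respectively. Linear independence is proved in Appendix~\ref{sec:app}, which
does not depend on the rest of the text.

\section{Statements of main results}\label{sec:results}

The results are expressed through the values
\[
\alpha_*=\frac{\|\nabla\varphi_q\|_p^p}{\|\varphi_q\|_p^p},\qquad
\beta_*=\frac{\|\nabla\varphi_p\|_q^q}{\|\varphi_p\|_q^q},\qquad
\beta_*(\alpha)=\inf\left\{\frac{\|\nabla u\|_q^q}{\|u\|_q^q}:\
u\in\W\setminus\{0\},\ H_\alpha(u)\le0\right\},
\]
where $\beta_*(\alpha)=\infty$ for $\alpha<\lambda_1(p)$. The next lemma follows from
Proposition~\ref{prop:LI} and \ref{F1}.

\begin{lemma}\label{lem:LI}
The function $\varphi_p$ is not an eigenfunction of $-\Delta_q$. In particular,
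$\varphi_p\notin\R\varphi_q$, $\alpha_*>\lambda_1(p)$, and $\beta_*>\lambda_1(q)$.
\end{lemma}

\subsection{Global minimizers}

Put $m(\alpha,\beta)=\inf_{\W}E$.

\begin{proposition}\label{prop:GM}
The following assertions hold.
\begin{enumerate}
\item If $\alpha\le\lambda_1(p)$ and $\beta\le\lambda_1(q)$, then $m(\alpha,\beta)=0$, and it is
attained only at $0$.
\item If $\alpha>\lambda_1(p)$, or if $\alpha=\lambda_1(p)$ and $\beta>\beta_*$, then
$m(\alpha,\beta)=-\infty$.
\item If $\alpha\le\lambda_1(p)$ and $\lambda_1(q)<\beta<\beta_*(\alpha)$, then
$m(\alpha,\beta)<0$, and it is attained by a positive solution.
\item The value $m(\lambda_1(p),\beta_*)$ is negative. It is finite if and only if $p\ge2q$, and it
is attained by a positive solution if $p>2q$.
\end{enumerate}
\end{proposition}

\subsection{Ground states}

Let
\[
\N=\{u\in\W\setminus\{0\}:\ H(u)+G(u)=0\},\qquad d(\alpha,\beta)=\inf_{\N}E,
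\]
with $\inf\emptyset=\infty$. The Nehari manifold $\N$ contains all nonzero solutions, and
minimizers of $E$ on $\N$ are called \emph{ground states}. Define also
\[
c(\alpha,\beta)=\inf\Big\{\max_{t\in[0,1]}E(\gamma(t)):\
\gamma\in C([0,1],\W),\ \gamma(0)=0,\ E(\gamma(1))<0\Big\}.
\]
The level $c^+(\alpha,\beta)$ is defined in the same way, with $E$ replaced by
\[
E^+(u)=\frac1p\|\nabla u\|_p^p+\frac1q\|\nabla u\|_q^q
-\frac\alpha p\|u_+\|_p^p-\frac\beta q\|u_+\|_q^q,\qquad u_+=\max\{u,0\}.
\]

\begin{proposition}\label{prop:curve}
For $\alpha\ge\lambda_1(p)$ the infimum $\beta_*(\alpha)$ is attained and depends continuously on
$\alpha$. It decreases strictly from $\beta_*$ to $\lambda_1(q)$ on $[\lambda_1(p),\alpha_*]$, and it
equals $\lambda_1(q)$ on $[\alpha_*,\infty)$.
\end{proposition}

The six cases of the following theorem cover the whole plane.

\begin{theorem}\label{thm:GS}
The following assertions hold.
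\begin{enumerate}
\item If $\alpha\le\lambda_1(p)$ and $\beta\le\lambda_1(q)$, then $\N=\emptyset$ and
$d(\alpha,\beta)=\infty$.
\item Let $\alpha>\lambda_1(p)$ and $\beta<\lambda_1(q)$, or let $\lambda_1(p)<\alpha<\alpha_*$ and
$\beta=\lambda_1(q)$. Then $c^+(\alpha,\beta)=c(\alpha,\beta)=d(\alpha,\beta)>0$, and this level is
attained by a positive solution.
\item If $\alpha\ge\alpha_*$ and $\beta=\lambda_1(q)$, then $d(\alpha,\beta)=0$. The ground states
are exactly the nonzero multiples of $\varphi_q$ for $\alpha=\alpha_*$, and there are none for
$\alpha>\alpha_*$.
\item If $\lambda_1(q)<\beta\le\beta_*(\alpha)$ and $(\alpha,\beta)\ne(\lambda_1(p),\beta_*)$, then
$d(\alpha,\beta)<0$, and it is attained by a positive solution.
\item If $\alpha\ge\lambda_1(p)$ and $\beta>\beta_*(\alpha)$, then $d(\alpha,\beta)=-\infty$.
\item The value $d(\lambda_1(p),\beta_*)$ is negative, and it is finite if and only if $p\ge2q$. If
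$p>2q$, it is attained by a positive solution which is a global minimizer of $E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:multi}
For $\lambda_1(p)<\alpha<\alpha_*$ and $\lambda_1(q)<\beta\le\beta_*(\alpha)$ there are two positive
solutions $u_1,u_2$ of \eqref{eq:D} with $E(u_1)=d(\alpha,\beta)<0\le E(u_2)$. If
$\beta=\beta_*(\alpha)$, then $E(u_2)=0$. If $\beta<\beta_*(\alpha)$, then $E(u_2)>0$, and $u_2$
minimizes $E$ among all solutions with positive energy.
\end{theorem}

Theorems~\ref{thm:GS} and~\ref{thm:multi} contain all five theorems of \cite{BT}, namely
Theorems~2.10, 2.11, 2.15, 2.18 and 2.19 in the arXiv numbering. We do not revisit the supplementary
propositions of \cite{BT} on the local nature of ground states and on the dependence of minimizers
and energy levels on $(\alpha,\beta)$. As in \cite{BT}, no claim is made about attainment at
$(\lambda_1(p),\beta_*)$ when $p=2q$.

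\section{Preliminaries}\label{sec:prelim}

Set $\kappa=\frac{p-q}{pq}$, so that
\begin{equation}\label{eq:N}
E=\kappa G=-\kappa H\quad\text{on }\N.
\end{equation}
If $H(u)G(u)<0$, then $tu\in\N$ for $t=|G(u)/H(u)|^{1/(p-q)}$. The corresponding energy is the
fibered functional of \cite{Pohozaev}:
\begin{equation}\label{eq:J}
J(u):=E(tu)=-\kappa\,\operatorname{sign}H(u)\,
\frac{|G(u)|^{\frac{p}{p-q}}}{|H(u)|^{\frac{q}{p-q}}}\ \ge\ d(\alpha,\beta).
\end{equation}
By \ref{F1}, every $v\ge0$, $v\ne0$, satisfies
\begin{equation}\label{eq:reg}
H'(v)\ne0\ \text{ if }\alpha\ne\lambda_1(p),\qquad G'(v)\ne0\ \text{ if }\beta\ne\lambda_1(q).
\end{equation}
For $\alpha\ge\lambda_1(p)$, the admissible functions for $\beta_*(\alpha)$ with $\|u\|_p=1$ form a
nonempty weakly compact set. Hence $\beta_*(\alpha)$ has a nonnegative minimizer, and \ref{F1} gives
\begin{equation}\label{eq:ends}
\beta_*(\lambda_1(p))=\beta_*,\qquad \beta_*(\alpha)\ge\lambda_1(q)
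\ \text{ with equality if and only if }\alpha\ge\alpha_*.
\end{equation}

\subsection{Two constrained problems}

For $s\in\{1,-1\}$ define
\[
\mu(s)=\inf\{G(u):\ u\in\W,\ H(u)\le s\}.
\]
Small multiples of $\varphi_q$ show that $\mu(1)<0$ if $\beta>\lambda_1(q)$. Large multiples of
$\varphi_p$ show that $\mu(-1)<\infty$ if $\alpha>\lambda_1(p)$. By homogeneity,
\begin{equation}\label{eq:hom}
G(u)\ge\mu(s)\,|H(u)|^{q/p}\quad\text{whenever } sH(u)>0.
\end{equation}

\begin{lemma}\label{lem:red}
Assume that $-\infty<s\mu(s)<0$, and put $e(s)=-s\kappa|\mu(s)|^{\frac p{p-q}}$. Then $E\ge e(s)$ on
$\N\cap\{sH>0\}$. If $\mu(s)$ is attained, then \eqref{eq:D} has a positive solution with energy
$e(s)$.
\end{lemma}

\begin{proof}
Let $u\in\N$ and $h=sH(u)>0$. Then $G(u)=-sh$, and \eqref{eq:hom} reads
$-sh^{1-q/p}\ge-s|\mu(s)|$. Hence $E(u)=-s\kappa h\ge e(s)$.

Let $v\ge0$ be a minimizer of $\mu(s)$. Since $\langle G'(v),v\rangle=q\mu(s)\ne0$, the constraint is
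active, that is, $H(v)=s$. Since $\langle H'(v),v\rangle=ps\ne0$, there is a Lagrange multiplier
$\tau$ such that
\begin{equation}\label{eq:Lag}
\frac\tau p H'(v)+\frac1q G'(v)=0 .
\end{equation}
Testing with $v$ gives $\tau=|\mu(s)|>0$. Therefore $u=\tau^{1/(p-q)}v$ solves \eqref{eq:D}. It is
positive by \ref{F3}, and $E(u)=\kappa G(u)=e(s)$.
\end{proof}

\subsection{Behavior of minimizing sequences}

\begin{lemma}\label{lem:alt}
Let $\mu(s)<\infty$, and let $u_n\ge0$ be a minimizing sequence for $\mu(s)$. If $\mu(s)$ is not
attained, then, along a subsequence, $t_n:=\|u_n\|_p\to\infty$, and $v_n:=u_n/t_n$ converges weakly in
$\W$, strongly in $L^p(\Omega)$, and a.e.\ to a function $v$ with
\[
v\ge0,\qquad \|v\|_p=1,\qquad H(v)\le0,\qquad G(v)\le0 .
\]
In particular, $\mu(s)$ is attained if $\beta<\beta_*(\alpha)$.
\end{lemma}

\begin{proof}
We have $\|\nabla u_n\|_p^p\le1+|\alpha|t_n^p$. If $t_n$ had a bounded subsequence, a weak limit
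point of $u_n$ would be a minimizer. Thus $t_n\to\infty$, and $v_n$ is bounded in $\W$. It remains to
pass to the limit in $H(v_n)\le t_n^{-p}$ and $G(v_n)\le Ct_n^{-q}$. The existence of such a limit
$v$ implies $\beta\ge\beta_*(\alpha)$.
\end{proof}

If $\alpha>\lambda_1(p)$ and $\beta<\beta_*(\alpha)$, then $G>0$ on $\{H\le0\}\setminus\{0\}$.
Consequently,
\begin{equation}\label{eq:pos}
\mu(-1)\ \text{ is attained and positive for }\alpha>\lambda_1(p),\ \beta<\beta_*(\alpha).
\end{equation}
We now turn to the curve itself. The multiplier argument in the first part of the next lemma is
that of \cite{BT}.

\begin{lemma}\label{lem:oncurve}
Let $\lambda_1(p)<\alpha<\alpha_*$ and $\beta=\beta_*(\alpha)$.
\begin{enumerate}
\item If $v\ge0$ is a minimizer of $\beta_*(\alpha)$, then $H(v)=G(v)=0$, and a multiple of $v$ is a
positive solution of \eqref{eq:D}.
\item The infimum $\mu(1)$ is attained.
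\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $G\ge0$ on $\{H\le0\}$ and $G(v)=0$, so $v$ minimizes $G$ on this set. By \eqref{eq:reg}
and \eqref{eq:ends}, neither $G'(v)$ nor $H'(v)$ vanishes. Hence the constraint is active, and the
multiplier rule for an inequality constraint yields \eqref{eq:Lag} with $\tau>0$. Thus
$\tau^{1/(p-q)}v$ is a solution.

(ii) Suppose not, and take $u_n,t_n,v_n,v$ from Lemma~\ref{lem:alt}. Then $v$ is a minimizer of
$\beta_*(\alpha)$, so $H(v)=0$ by (i). Since $H(v_n)\le t_n^{-p}$, we get
$\|\nabla v_n\|_p\to\|\nabla v\|_p$, and $v_n\to v$ in $\W$ by uniform convexity. Choose
$\theta\in\W$ with $\langle H'(v),\theta\rangle=-2$. For large $n$,
\[
H(v_n+t_n^{-p}\theta)=H(v_n)+t_n^{-p}(-2+o(1))<0,
\]
and therefore
\[
0\le G(v_n+t_n^{-p}\theta)\le G(v_n)+Ct_n^{-p}.
\]
It follows that $G(u_n)\ge-Ct_n^{q-p}\to0$, which contradicts $\mu(1)<0$.
\end{proof}

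\subsection{The endpoint of the curve}

In this subsection, $\alpha=\lambda:=\lambda_1(p)$, $\beta=\beta_*$, and $\varphi=\varphi_p$. Thus
$H(\varphi)=G(\varphi)=0$ and $H'(\varphi)=0$. For $p<2q$ we use the same test functions as
\cite{BT}.

\begin{lemma}\label{lem:sub}
If $p<2q$, then $d(\lambda,\beta_*)=-\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LI}, there is $\theta\in C_0^\infty(\Omega)$ with
$\langle G'(\varphi),\theta\rangle<0$, and $\theta\notin\R\varphi$ because $\varphi>0$ in $\Omega$. Let
$\sigma=\min\{p,2\}$. The gradient of $\xi\mapsto|\xi|^p$ is locally $(\sigma-1)$-H\"older continuous.
Hence, for small $\varepsilon>0$,
\[
0<H(\varphi+\varepsilon\theta)\le C\varepsilon^\sigma,\qquad
G(\varphi+\varepsilon\theta)\le-c\varepsilon .
\]
Since $p<\sigma q$, we obtain
$J(\varphi+\varepsilon\theta)\le-c\varepsilon^{(p-\sigma q)/(p-q)}\to-\infty$ as $\varepsilon\to0$.
\end{proof}

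Assume from now on that $p\ge2q$, so that $p>2$, and put
\[
A=|\nabla\varphi|^{p-2}\nabla\varphi,\qquad \omega=|\nabla\varphi|^{\frac{2-p}2}.
\]
Part (i) of the next lemma is a Poincar\'e inequality of Boas--Straube type \cite{BS}; a test
function like ours appears in \cite{YZ}. Part (ii) is a special case of \cite{DS}, and we prove it by
the classical method of difference quotients, cf.\ \cite{BI}.

\begin{lemma}\label{lem:aux}
\begin{enumerate}
\item There is $C>0$ such that every Lipschitz function $z$ on $\overline\Omega$ satisfies
$\intO|z-\bar z|\,dx\le C\intO\varphi|\nabla z|\,dx$ for some $\bar z\in\R$.
\item $\omega\in L^2(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \ref{F2}, there is a smooth domain $U\Subset\Omega$ such that
$|\nabla\varphi|^p-\lambda\varphi^p\ge c>0$ in $\Omega\setminus U$. Let $\bar z$ be the mean of $z$
over $U$. Testing $-\operatorname{div}A=\lambda\varphi^{p-1}$ with $\varphi|z-\bar z|$, we get
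\[
\intO(|\nabla\varphi|^p-\lambda\varphi^p)\,|z-\bar z|\,dx
=-\intO\varphi A\cdot\nabla|z-\bar z|\,dx\le C\intO\varphi|\nabla z|\,dx .
\]
Hence
$\intO|z-\bar z|\,dx\le C\int_U|z-\bar z|\,dx+C\intO\varphi|\nabla z|\,dx$. We conclude by the usual
Poincar\'e inequality in $U$, since $\inf_U\varphi>0$.

(ii) By \ref{F2}, $\omega$ is bounded near $\partial\Omega$. Fix $\eta\in C_0^\infty(\Omega)$ and put
$f=\lambda\varphi^{p-1}\in C^1(\overline\Omega)$. For a coordinate vector $e_i$ and small $h$, write
$Dg=(g(\cdot+he_i)-g)/h$ and $\rho_h=(|\nabla\varphi|+|\nabla\varphi(\cdot+he_i)|)^{p-2}$. The
elementary inequalities $|DA|\le C\rho_h|D\nabla\varphi|$ and
$DA\cdot D\nabla\varphi\ge c\rho_h|D\nabla\varphi|^2$ give
\begin{equation}\label{eq:DA}
|DA|^2\le C\rho_h\,DA\cdot D\nabla\varphi .
\end{equation}
Test $-\operatorname{div}DA=Df$ with $\eta^2D\varphi$. Since $Df$, $D\varphi$ and $\rho_h$ are
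uniformly bounded,
\[
I_h:=\intO\eta^2DA\cdot D\nabla\varphi\,dx\le C+C\|\eta DA\|_2\le C+CI_h^{1/2}.
\]
Thus $I_h\le C$. By \eqref{eq:DA}, $A\in W^{1,2}_{\rm loc}(\Omega)$, and
$\intO\eta^2|DA|^2(\rho_h+\delta)^{-1}dx\le C$ uniformly in $h$ and $\delta>0$. As $h\to0$, we have
$DA\rightharpoonup\partial_iA$ in $L^2_{\rm loc}$ and $\rho_h\to(2|\nabla\varphi|)^{p-2}$ locally
uniformly. Summing over $i$ and using $f=-\operatorname{div}A$, we arrive at
\[
\intO\frac{\eta^2f^2}{(2|\nabla\varphi|)^{p-2}+\delta}\,dx\le C .
\]
Let $\delta\to0$. Since $f$ is positive in $\Omega$, this gives $\omega\in L^2_{\rm loc}(\Omega)$.
\end{proof}

\begin{proposition}\label{prop:end}
At $(\alpha,\beta)=(\lambda,\beta_*)$, the infimum $\mu(1)$ is finite for $p\ge2q$ and attained for
$p>2q$.
\end{proposition}

\begin{proof}
Let $u\ge0$ be Lipschitz, compactly supported in $\Omega$, and such that $H(u)\le1$. Write
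\[
u=w\varphi,\qquad \nabla u=a+b,\qquad a=w\nabla\varphi,\qquad b=\varphi\nabla w .
\]
Testing the equation for $\varphi$ with $\varphi w^p$ gives Picone's identity
\[
H(u)=\intO\big(|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b\big)\,dx .
\]
By Taylor's formula, the integrand is at least
$p|b|^2\int_0^1(1-t)|a+tb|^{p-2}dt\ge c|b|^2(|a|+|b|)^{p-2}$. Hence
\begin{equation}\label{eq:Pic}
\intO\big(|a|^{p-2}|b|^2+|b|^p\big)\,dx\le C .
\end{equation}
On the other hand, $|a+b|^q\ge|a|^q-q|a|^{q-1}|b|$ by convexity, so that
\[
G(u)\ge\intO\big(|\nabla\varphi|^q-\beta_*\varphi^q\big)w^q\,dx-C\intO w^{q-1}|b|\,dx .
\]
The function $|\nabla\varphi|^q-\beta_*\varphi^q$ is bounded, and it has zero mean by the definition
of $\beta_*$. We may therefore subtract a constant from $w^q$ and apply Lemma~\ref{lem:aux}~(i).
Since $\varphi|\nabla w^q|=qw^{q-1}|b|$, this yields
\[
G(u)\ge-C\intO w^{q-1}|b|\,dx .
\]
On $\{w<1\}$ the last integrand is at most $|b|$. On $\{w\ge1\}$ it is the product of
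$\omega w^{q-p/2}$ and $|a|^{(p-2)/2}|b|$. H\"older's inequality and \eqref{eq:Pic} now give
\begin{equation}\label{eq:key}
G(u)\ge-C\,|\{w<1\}|^{\frac{p-1}p}-C\Big(\int_{\{w\ge1\}}\omega^2w^{2q-p}\,dx\Big)^{1/2},
\end{equation}
where $C$ does not depend on $u$.

The set $C_0^\infty(\Omega)\cap\{H<1\}$ is dense in $\{H\le1\}$. Hence $\mu(1)$ has a minimizing
sequence $u_n=|\psi_n|$ with $\psi_n\in C_0^\infty(\Omega)$, to which \eqref{eq:key} applies. For
$p\ge2q$, the right-hand side of \eqref{eq:key} is bounded below by Lemma~\ref{lem:aux}~(ii), so
$\mu(1)$ is finite.

Let $p>2q$, and suppose that $\mu(1)$ is not attained. The limit $v$ in Lemma~\ref{lem:alt} equals
$\varphi$ by \ref{F1}. Thus $w_n=t_nv_n/\varphi\to\infty$ a.e.\ in $\Omega$. By dominated convergence,
the right-hand side of \eqref{eq:key} tends to $0$, which contradicts $\mu(1)<0$.
\end{proof}

\section{Proofs for global minimizers}\label{sec:global}

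\begin{proof}[Proof of Proposition~\ref{prop:GM}]
(i) Both $H$ and $G$ are nonnegative. By \ref{F1} and Lemma~\ref{lem:LI}, they vanish simultaneously
only at $0$.

(ii) We have $E(t\varphi_p)\to-\infty$ as $t\to\infty$.

(iii), (iv) Here $H\ge0$, and $m(\alpha,\beta)\le E(t\varphi_q)<0$ for small $t>0$. In case (iv)
with $p<2q$, Lemma~\ref{lem:sub} gives $m(\alpha,\beta)\le d(\alpha,\beta)=-\infty$. In the other
cases $\mu(1)$ is finite, by Lemma~\ref{lem:alt} or Proposition~\ref{prop:end}. Since $G\ge0$ on
$\{H=0\}$, inequality \eqref{eq:hom} with $s=1$ holds for all $u\in\W$. Therefore
\[
E(u)\ge\min_{h\ge0}\Big(\frac hp+\frac{\mu(1)}q\,h^{q/p}\Big)=e(1).
\]
In case (iii), and in case (iv) with $p>2q$, the infimum $\mu(1)$ is attained, and
Lemma~\ref{lem:red} provides a positive solution with energy $e(1)$.
\end{proof}

\section{Proofs for ground states}\label{sec:ground}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
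Attainment and \eqref{eq:ends} have already been shown, and $\beta_*(\cdot)$ is clearly
nonincreasing. Suppose that $\beta_*(\alpha)=\beta_*(\alpha')$ with
$\lambda_1(p)\le\alpha<\alpha'<\alpha_*$. Then a minimizer $v\ge0$ of $\beta_*(\alpha)$ also minimizes
$\beta_*(\alpha')$ and satisfies $H_{\alpha'}(v)<0$, contrary to Lemma~\ref{lem:oncurve}~(i).

Lower semicontinuity follows by taking weak limits of minimizers normalized in $L^p(\Omega)$. Upper
semicontinuity at $\lambda_1(p)$ follows from monotonicity. For $\alpha>\lambda_1(p)$, a nonnegative
minimizer is, by \eqref{eq:reg}, a strong limit of functions with $H_\alpha<0$. Each of these is
admissible for all parameters close to $\alpha$, which gives upper semicontinuity at $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
(i) As noted in the proof of Proposition~\ref{prop:GM}~(i), $H+G>0$ away from $0$.

(ii) Here $G\ge0$, and $\beta<\beta_*(\alpha)$ by \eqref{eq:ends}. Any $u\in\N$ satisfies
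$H(u)=-G(u)\le0$, hence $G(u)>0$, and hence $H(u)<0$. By \eqref{eq:pos} and Lemma~\ref{lem:red},
\[
d(\alpha,\beta)=e(-1)=\kappa h_0>0,\qquad h_0:=\mu(-1)^{\frac p{p-q}},
\]
and this level is attained by a positive solution $u_0$.

If $H(u)\ge0$, then $E(u)\ge0$. If $H(u)=-h$ with $0<h\le h_0$, then \eqref{eq:hom} gives
$G(u)\ge h$, and so $E(u)\ge\kappa h$. Consequently, every path from $0$ to $\{E<0\}$ crosses
$\{H=-h_0\}$, where $E\ge\kappa h_0$. Thus $d\le c$. Next, $c\le c^+$, because $E^+(u)\ge E(u_+)$ and
$u\mapsto u_+$ is continuous in $\W$. Finally, $E^+(tu_0)=h_0(t^q/q-t^p/p)$ has maximum $\kappa h_0$
on $[0,\infty)$ and is negative for large $t$. Hence $c^+\le d$.

(iii) By \eqref{eq:N} and \ref{F1}, $E\ge0$ on $\N$, with equality exactly on $\N\cap\R\varphi_q$.
This set is $\R\varphi_q\setminus\{0\}$ for $\alpha=\alpha_*$, and it is empty for $\alpha>\alpha_*$.
In the latter case $H(\varphi_q)<0$. Take $u_n\notin\R\varphi_q$ with $u_n\to\varphi_q$ in $\W$. Then
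$0<G(u_n)\to0$, and \eqref{eq:J} gives $d(\alpha,\beta)\le J(u_n)\to0$.

(iv) The infimum $\mu(1)<0$ is attained, by Lemma~\ref{lem:alt} if $\beta<\beta_*(\alpha)$ and by
Lemma~\ref{lem:oncurve}~(ii) if $\beta=\beta_*(\alpha)$. Since $E\ge0$ on $\N\cap\{H\le0\}$,
Lemma~\ref{lem:red} shows that $d(\alpha,\beta)=e(1)<0$ is attained by a positive solution.

(v) There is $u$ with $H(u)\le0$ and $G(u)<0$. We perturb it by a concentrated bump, as \cite{BT}
does for $\alpha>\alpha_*$. Fix $x_0\in\Omega$, $r\in(q,p)$ and
$\theta\in C_0^\infty(\R^N)\setminus\{0\}$, and let $z_n(x)=n^{N/r-1}\theta(n(x-x_0))$. Then
\[
\|\nabla z_n\|_q\to0,\qquad \|\nabla z_n\|_p\to\infty,\qquad \|z_n\|_p=o(\|\nabla z_n\|_p).
\]
Fix $n$ so large that $z_n\in\W$, $H(u+z_n)>0$, and $G(u+tz_n)\le G(u)/2$ for all $t\in[0,1]$. On this
segment $H$ takes arbitrarily small positive values, so $J$ is unbounded from below.

(vi) Since $G(\varphi_q)<0<H(\varphi_q)$, we have $d\le J(\varphi_q)<0$. The case $p<2q$ is
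Lemma~\ref{lem:sub}. The remaining claims follow from Proposition~\ref{prop:GM}~(iv), because
$d\ge m$ and nonzero solutions lie in $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $u_1$ from Theorem~\ref{thm:GS}~(iv). If $\beta=\beta_*(\alpha)$, take $u_2$ from
Lemma~\ref{lem:oncurve}~(i). If $\beta<\beta_*(\alpha)$, then \eqref{eq:pos} and Lemma~\ref{lem:red}
give a positive solution $u_2$ with $E(u_2)=e(-1)>0$. By \eqref{eq:N}, any solution with positive
energy lies in $\N\cap\{H<0\}$, where $E\ge e(-1)$.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\begin{proposition}\label{prop:LI}
Let $1<q<p$, and let $\Omega\subset\R^N$ be any bounded domain. No nonzero function is a Dirichlet
eigenfunction of both $-\Delta_p$ and $-\Delta_q$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a function, with eigenvalues $\lambda>0$ and $\lambda'>0$, respectively. It
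is bounded and belongs to $C^1(\Omega)$, and we may assume that $M=\sup u>0$. For $0<t<M$, put
$\varepsilon(t)=\sup_{\{u>t\}}|\nabla u|$. Testing both equations with $(u-t)_+$, we get
\[
\lambda t^{p-1}\|(u-t)_+\|_1\le\int_{\{u>t\}}|\nabla u|^p\,dx
\le\varepsilon(t)^{p-q}\int_{\{u>t\}}|\nabla u|^q\,dx
\le\varepsilon(t)^{p-q}\lambda'M^{q-1}\|(u-t)_+\|_1 .
\]
This is impossible if $\varepsilon(t)\to0$ as $t\to M$. When $u$ vanishes continuously on
$\partial\Omega$, the sets $\{u\ge t\}$ are compact and shrink to $\{u=M\}$, where $\nabla u=0$. So
$\varepsilon(t)\to0$, and the proof is complete for $C^2$ domains, the only ones used above.

For an irregular domain, we show that $\varepsilon(t)\to0$ as follows. Let $g=|\nabla u|$. On
$\{u>0,\ g>0\}$ the equations are nondegenerate, so $u$ is $C^2$ there. Dividing them by $g^{p-2}$
and $g^{q-2}$ and subtracting, we obtain
\[
(p-q)\,g^{-1}\nabla g\cdot\nabla u=\lambda'u^{q-1}g^{2-q}-\lambda u^{p-1}g^{2-p}.
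\]
Given $\delta>0$, put $K=\lambda M^{p-1}\delta^{1-p}/(p-q)$. Then $\nabla(g+Ku)\cdot\nabla u\ge0$ on
$\{u>0,\ g\ge\delta\}$. Hence
\[
\zeta=\min\{1,\,(g-\delta-K(M-u))_+\}
\]
is locally Lipschitz on $\{u>0\}$, vanishes where $g\le\delta$, and satisfies
$\nabla\zeta\cdot\nabla u\ge0$. Let $\psi\ge0$ be Lipschitz with compact support in $\{u>0\}$. Testing
the equation for $-\Delta_p$ with $\zeta\psi$ gives
\[
\intO\zeta g^{p-2}\nabla u\cdot\nabla\psi\,dx\le\lambda M^{p-1}\intO\zeta\psi\,dx .
\]
Take $\psi=\min\{(u-t)_+,(\chi_n)_+\}$, where $\chi_n\in C_0^\infty(\Omega)$ tends to $(u-t)_+$ in
$\W$. In the limit,
\[
\delta^p\int_{\{u>t\}}\zeta\,dx\le\lambda M^{p-1}(M-t)\int_{\{u>t\}}\zeta\,dx .
\]
For $t$ close to $M$, this forces $\zeta=0$ on $\{u>t\}$, that is,
$\varepsilon(t)\le\delta+K(M-t)$. Since $\delta$ is arbitrary, $\varepsilon(t)\to0$.
\end{proof}

\end{document}
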